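\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\DeclareMathOperator{\rank}{rank}
\allowdisplaybreaks

\begin{document}
\title{The Optimal Rate of Zero-Error Function Computation with Side Information Is Uncomputable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study uniquely-decodable coding over a single link, where an encoder observes a finite i.i.d.\ source $X$ and a decoder with side information $Y$ must compute $f(X,Y)$ with zero error. The optimal rate is a limit of chromatic entropies, and finding a single-letter expression for it has been an open problem. We prove that it has no computable expression, even an approximate one. There is an absolute constant $c_0>0$ such that, for $X$ uniform on $m$ bits, it is undecidable whether the rate is at most $m/2$ or at least $(1/2+c_0)m$. This holds for Boolean $f$ and for side information that leaves at most two candidates for $X$. We first construct a problem with many decoders whose good codes must contain permutations of the time indices. We then merge the decoders into one by divisibility conditions modulo different primes. The same gap holds for fixed-length codes, and a gap of the same order holds when the two terminals may interact without restriction.
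\end{abstract}

\section{Introduction}

This paper studies zero-error function computation over one link. An encoder observes $k$ independent copies of a source $X$, and a decoder observes the matching copies of a correlated source $Y$. After receiving one word of a uniquely-decodable code, the decoder must output all $k$ values of a target function $f(X,Y)$ without error. We write $(X,Y,f)$ for this model and $\mR(X,Y,f)$ for its \emph{optimal rate}, the infimum of the expected number of bits sent per function value.

If a vanishing probability of error is tolerated, the optimal rate is a conditional graph entropy~\cite{OR}. For zero error, graph entropies give bounds in general and exact answers in special cases, and one may hope that a finer graph entropy gives the answer in all cases. We show that none does. No algorithm can estimate $\mR(X,Y,f)$ to within a certain fixed fraction of $\log|\mX|$, where $\mX$ is the alphabet of $X$. Since the rate always lies between $0$ and $\log|\mX|$, this order of error is the largest possible.

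\subsection{Related Works}

For $f(x,y)=x$, Witsenhausen~\cite{Wit} expressed the fixed-length rate through AND powers of a characteristic graph. Alon and Orlitsky~\cite{AO} treated expected length, for which they introduced chromatic entropy and clique entropy. Koulgi \textit{et al}.~\cite{KTRR} identified the resulting rate with complementary graph entropy. For general $f$, Orlitsky and Roche~\cite{OR} solved the vanishing-error problem, and Shayevitz~\cite{Sha} studied codes that must also be correct outside the support of the source. Charpenay, Le Treust and Roumy~\cite{CLR} wrote $\mR(X,Y,f)$ as a limit of chromatic entropies. They evaluated the limit when every two source symbols share a side-information symbol, and noted that the general case lacks a characterization. For arbitrary networks and sources of full support, Guang, Yang and Zhang~\cite{GYZ} proved lower bounds in terms of clique entropy, using a $k$-fold characteristic graph that lies between an AND power and an OR power.

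The amortized cost of interactive computation was studied by Feder \textit{et al}.~\cite{FKNN}. When small error is allowed it is given by information complexity~\cite{BR}, and zero-error information complexity is computable~\cite{BS}. Braverman and Minzer~\cite{BM} refuted the conjecture that external information gives the amortized cost when no error is allowed.

Li~\cite{Li} proved that solvability of network coding problems is undecidable. Impossibility of approximation has recently been derived from $\mathrm{MIP}^*=\mathrm{RE}$~\cite{JNVWY} and from its refinement to permutation strategies~\cite{BCLV,BCV}. The works closest to ours are those of Xiao~\cite{Xiao} on quantum capacity and Wydaeghe~\cite{Wyd} on Gaussian networks; the latter also describes Peng's results on discrete relay and interference channels. Like Xiao, we let the block length supply the set being permuted and recover permutations from near-optimal solutions. Our constant gap uses a variant of the long code~\cite{BGS} and a Fourier argument of the kind in~\cite{Wyd}.

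The obstacle specific to our problem is that a memoryless source cannot tell its decoder to apply the same test at all times. We overcome it with graphs of Frankl--Wilson type~\cite{FW} and the rank bound of Haemers~\cite{Hae}. The idea of combining such graphs over different primes is due to Alon~\cite{Alon}; see also~\cite{AL}.

\subsection{Contributions and Organization of the Paper}

\begin{itemize}
\item Section~\ref{sec:model} defines the model and describes its codes as colorings.
\item Section~\ref{sec:prep} recalls two known results and proves an entropy criterion that forces a permutation of coordinates. It then reduces the halting problem to a coding problem with many decoders.
\item Section~\ref{sec:main} merges these decoders into one and proves the main theorem. It follows that every computable lower or upper bound misses the optimal rate by a constant fraction of $\log|\mX|$ on some models.
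\item Section~\ref{sec:inter} proves the corresponding theorem for interactive coding and compares the result with fixed-length and vanishing-error coding.
\item Section~\ref{sec:disc} states what the proof leaves unresolved.
\end{itemize}

\section{Preliminaries}\label{sec:model}

Logarithms have base $2$, and $[K]=\{1,\dots,K\}$. For binary vectors, $+$ is addition modulo $2$, $\circ$ is the coordinatewise product, and $|\cdot|$ is the Hamming weight.

\subsection{Model and Uniquely-Decodable Codes}

Let $(X,Y)$ take values in a finite set $\mX\times\mY$, with rational probabilities and with $P_X(x)>0$ for all $x$. The joint distribution may have zeros. A model $(X,Y,f)$ is given to an algorithm as the tables of $P_{XY}$ and $f$. Let $(\bX,\bY)$ consist of $k$ independent copies of $(X,Y)$.

A \emph{$k$-shot code} is a map $\theta:\mX^k\to\{0,1\}^*$ whose image is uniquely decodable. It is \emph{admissible} if $(f(X_i,Y_i))_{i\in[k]}$ is a function of $(\theta(\bX),\bY)$ with probability one. Its \emph{rate} is the expected length of $\theta(\bX)$ divided by $k$. The optimal rate $\mR=\mR(X,Y,f)$ is the infimum over all $k$ and all admissible codes. We write $\overline{\mR}$ for the same infimum over fixed-length codes, so that $\mR\le\overline{\mR}$.

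\subsection{Characteristic Graphs}

\begin{definition}
Let $B\subseteq A$ be loopless graphs on $\mX$. In the graph $G^k(A,B)$ on $\mX^k$, two sequences $\bx,\tilde\bx$ are connected if $x_i$ and $\tilde x_i$ are equal or connected in $A$ at every time $i$, and are connected in $B$ at some time $i$.
\end{definition}

This graph lies between the AND power and the OR power of $B$. The \emph{graph pair} of a model is defined as follows. Distinct $x,\tilde x$ are connected in $A$ if $P_{XY}(x,y)P_{XY}(\tilde x,y)>0$ for some $y$, and in $B$ if some such $y$ also has $f(x,y)\ne f(\tilde x,y)$. The next fact is standard~\cite{AO,CLR}.

\begin{prop}\label{prop:color}
A $k$-shot code $\theta$ is admissible if and only if it is a coloring of $G^k(A,B)$. Its rate is at least $H(\theta(\bX))/k$.
\end{prop}
\begin{IEEEproof}
Two sequences are connected exactly when some $\by$ has positive probability with both and gives different function values. The second statement is the entropy bound for uniquely-decodable codes.
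\end{IEEEproof}

\section{Preparatory Results}\label{sec:prep}

\subsection{Tailored Games}

For $K\times K$ complex matrices put $\tau(S)=\operatorname{tr}(S)/K$ and $\|S\|^2=\tau(S^*S)$. A \emph{measurement} is a finite family of positive semidefinite matrices with sum $I$. It is \emph{projective} if its members are projections.

A \emph{tailored game} has a finite set of questions and a rational distribution on pairs $e=(u,v)$ of questions. The answers to a question are the binary vectors of a given length, and some of their coordinates are designated \emph{readable}. Each $e$ has a set $\Omega_e$ of winning answer pairs. Fixing all readable coordinates in $\Omega_e$ must leave either the empty set or an affine subspace over $\F_2$; we call these subspaces the \emph{cells} of $\Omega_e$.

A \emph{strategy} consists of a projective measurement $(P^u_\xi)_\xi$ for each question $u$, indexed by the answers, in a common finite dimension. Its \emph{value} is $\E_e\sum_{(\xi,\zeta)\in\Omega_e}\tau(P^u_\xi P^v_\zeta)$. Its \emph{observables} are the matrices $\sum_\xi(-1)^{\xi_l}P^u_\xi$, one for each question $u$ and answer coordinate $l$.

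\begin{theorem}[{Bowen, Chapman and Vidick~\cite[Theorem 2.31]{BCV}}]\label{thm:BCV}
There is an algorithm that maps a Turing machine $M$ to a tailored game with the following properties.
\begin{enumerate}
\item If $M$ halts, there is a strategy of value $1$ whose observables are signed permutation matrices, diagonal for readable coordinates, and in which $P^u_\xi$ commutes with $P^v_\zeta$ whenever $(u,v)$ has positive probability.
\item If $M$ does not halt, every strategy has value at most $1/2$.
\end{enumerate}
\end{theorem}

\begin{lemma}[de la Salle~\cite{dlS}]\label{lem:orth}
For every measurement $(M_\xi)$ there is a projective measurement $(P_\xi)$ in the same dimension with $\sum_\xi\|M_\xi-P_\xi\|^2\le 9\big(1-\sum_\xi\tau(M_\xi^2)\big)$.
\end{lemma}

\subsection{Some New Results on Entropy and Permutations}

We begin with two lemmas, proved in Appendices~\ref{app:tests} and~\ref{app:rigid}. The first translates Theorem~\ref{thm:BCV} into linear algebra over $\F_2$.

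Let $\Gamma$ be a set of $g$ elements, called \emph{gates}. Consider letters that assign to each gate $\gamma$ an input $a_\gamma\in\F_2^2$ and an output $a'_\gamma\in\F_2^2$. A \emph{linear test} is a pair $(\alpha,\beta)$ of $\F_2$-linear maps on such letters. Throughout, maps on letters are applied to words letter by letter. In a word of length $K$, both $a_\gamma$ and $a'_\gamma$ are vectors indexed by $[K]\times\{0,1\}$. For a family $\Pi=(\Pi_\gamma)$ of permutation matrices of order $2K$, put
\[
\Lambda_\Pi=\{(a,a'):\ a'_\gamma=\Pi_\gamma a_\gamma\text{ for all }\gamma\in\Gamma\}.
\]
The \emph{defect} of the test at $\Pi$ is $\dim\beta(\Lambda_\Pi\cap\ker\alpha)$.

\begin{lemma}\label{lem:tests}
There are an absolute constant $\delta>0$ and an algorithm that maps $M$ to a set of $g\ge1$ gates and a nonempty list of linear tests, possibly with repetitions, such that:
\begin{enumerate}
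\item if $M$ halts, then all defects are zero for some $K$ and $\Pi$;
\item otherwise, the average defect over the list is at least $\delta gK$ for every $K$ and $\Pi$.
\end{enumerate}
\end{lemma}

For a random vector $V\in\F_2^N$, define its \emph{deficiency} by $\D(V|U)=N-H(V|U)$. The deficiencies of disjoint subvectors of $V$ add up to at most $\D(V|U)$, and $\D(V|U,T)\le\D(V|U)+H(T|U)$. If a binary matrix $L$ is determined by $U$, then counting its image and its kernel gives
\begin{equation}\label{eq:rank}
\E\rank L-\D(V|U)\le H(LV|U)\le\E\rank L.
\end{equation}

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $a,b,c,a',b',c'$ be random vectors in $\F_2^N$. Let $W,U$ be finite random variables such that $U$ determines $(W,b,c,b',c')$. Suppose that each of
\begin{equation}\label{eq:five}
\begin{gathered}
\D(a|U),\qquad \D(a'|U),\qquad \D(b',c'|W),\\
H(a'|a,W),\qquad H(c'+a'\circ b'\mid a,\,c+a\circ b,\,W)
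\end{gathered}
\end{equation}
is at most $\eta N$. Then there is a permutation matrix $\Pi$, determined by $U$, such that
\[
H(a'+\Pi a\mid U)\le20\,\eta^{1/32}N.
\]
\end{lemma}

We combine the two lemmas in a problem with many decoders. Take the gates of Lemma~\ref{lem:tests}, and let $\Sigma=\F_2^{12g}$ be the set of letters
\[
z=(a_\gamma,b_\gamma,c_\gamma,a'_\gamma,b'_\gamma,c'_\gamma)_{\gamma\in\Gamma}
\]
with all entries in $\F_2^2$. A decoder $\alpha\to\beta$ knows $\alpha(z)$ and wants $\beta(z)$. We use one decoder for each linear test, and four for each gate:
\begin{align}
a_\gamma&\to a'_\gamma,\label{eq:d1}\\
(b_\gamma,c_\gamma)&\to(b'_\gamma,c'_\gamma),\label{eq:d2}\\
(a'_\gamma,b'_\gamma,c'_\gamma)&\to(a_\gamma,b_\gamma,c_\gamma),\label{eq:d3}\\
(a_\gamma,\,c_\gamma+a_\gamma\circ b_\gamma)&\to c'_\gamma+a'_\gamma\circ b'_\gamma.\label{eq:d4}
\end{align}
Number all the decoders as $\alpha_j\to\beta_j$, $j\in[J]$. Given $\Pi$, the \emph{syndrome} of a word in $\Sigma^K$ consists of the vectors
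\begin{equation}\label{eq:syn}
s_1=a'+\Pi a,\qquad s_2=b'+\Pi b,\qquad s_3=c'+\Pi c+s_1\circ\Pi b
\end{equation}
for every gate, where the subscript $\gamma$ is omitted. It has $6gK$ bits, half as many as the word.

\begin{lemma}\label{lem:many}
There is an absolute rational constant $\varepsilon\in(0,1)$ with the following properties.
\begin{enumerate}
\item If $M$ halts, there are $K$ and $\Pi$ such that, for every $j$, the syndrome of $z\in\Sigma^K$ and $\alpha_j(z)$ together determine $\beta_j(z)$.
\item Suppose that $M$ does not halt. Let $Z$ be uniform on $\Sigma^K$, and let $W$ satisfy $H(\beta_j(Z)|\alpha_j(Z),W)\le\varepsilon K$ for all $j$. Then $H(W)>(6+\varepsilon)gK$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
1) Choose $\Pi$ with all defects zero. For two words with the same syndrome, the difference of their $(a,a')$ parts lies in $\Lambda_\Pi$. This proves the claim for the linear tests. For \eqref{eq:d1}--\eqref{eq:d3} it is immediate from \eqref{eq:syn}, and for \eqref{eq:d4} it follows from
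\[
c'+a'\circ b'=\Pi(c+a\circ b)+s_3+(\Pi a+s_1)\circ s_2.
\]

2) Suppose that $H(W)\le(6+\varepsilon)gK$, so that $H(Z|W)\ge(6-\varepsilon)gK$. Here $a$ denotes $(a_\gamma)_{\gamma\in\Gamma}$, and likewise for the other parts of $Z$. Put $U=(W,b,c,b',c')$. The decoders \eqref{eq:d2} give $H(b,c,b',c'|W)\le(4+\varepsilon)gK$, and hence $H(a,a'|U)\ge(2-2\varepsilon)gK$. The decoders \eqref{eq:d1} and \eqref{eq:d3} now give
\[
\D(a|U)\le3\varepsilon gK,\qquad \D(a'|U)\le3\varepsilon gK,\qquad \D(a',b',c'|W)\le2\varepsilon gK.
\]
Thus the five quantities in \eqref{eq:five}, summed over all gates, total at most $10\varepsilon gK$. Lemma~\ref{lem:rigid} applies to each gate with $N=2K$ and with parameters $\eta_\gamma$ of average at most $5\varepsilon$. We obtain a family $\Pi$ determined by $U$. By concavity, $T=(a'_\gamma+\Pi_\gamma a_\gamma)_\gamma$ satisfies $H(T|U)\le40(5\varepsilon)^{1/32}gK$. Therefore
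\[
\D(a|U,T)\le\big(3\varepsilon+40(5\varepsilon)^{1/32}\big)gK.
\]
Let $L$ be the map $a\mapsto(a,\Pi a)$, so that $(a,a')=La+(0,T)$. For a linear test $(\alpha,\beta)$, inequality \eqref{eq:rank} yields
\begin{align*}
\varepsilon K&\ge H(\beta La\mid\alpha La,U,T)\\
&\ge\E\big[\rank(\alpha L,\beta L)-\rank(\alpha L)\big]-\D(a|U,T).
\end{align*}
The difference of ranks is the defect at $\Pi$. Hence, for some value of $U$, the average defect over the list is at most $(4\varepsilon+40(5\varepsilon)^{1/32})gK$. Fixing $\varepsilon$ so that this coefficient is below $\delta$ contradicts Lemma~\ref{lem:tests}.
\end{IEEEproof}

\section{Uncomputability of the Optimal Rate $\mR(X,Y,f)$}\label{sec:main}

\subsection{Main Theorem}

Put $c_0=\varepsilon/12$.

\begin{theorem}\label{thm:main}
There is an algorithm that maps a Turing machine $M$ and an integer $m_0$ to a model $(X,Y,f)$ in which $X$ is uniform on $\{0,1\}^m$ for some $m\ge m_0$, $f$ is Boolean, and each value of $Y$ is compatible with at most two values of $X$. The model satisfies
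\begin{align*}
\mR\le\overline{\mR}&\le m/2&&\text{if $M$ halts},\\
\overline{\mR}\ge\mR&\ge(1/2+c_0)\,m&&\text{if $M$ does not halt}.
\end{align*}
\end{theorem}

\begin{cor}\label{cor:main}
Let $Q$ be any lower bound or any upper bound on $\mR$ that an algorithm can evaluate to within one bit on every model. Then
\[
|Q-\mR|\ge(c_0/2)\log|\mX|
\]
for some models with arbitrarily large $|\mX|$. Moreover, no algorithm can always find a block length at which the rate $(1+c_0)\mR+1$ is achievable.
\end{cor}
\begin{IEEEproof}
If the first claim failed, evaluating $Q$ would separate the two cases of Theorem~\ref{thm:main} for large $m_0$. For the second, the best rate at a given block length can be found by listing the colorings and applying Huffman coding. It too would separate the two cases.
\end{IEEEproof}

We now construct the graph pair. Choose an integer $q\ge2$ so large that $n=q^2$ satisfies
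\begin{equation}\label{eq:n}
12g\,2^Jq\,\lceil\log(n+1)\rceil\le\varepsilon n,\qquad m\triangleq12gn\ge m_0.
\end{equation}
By Bertrand's postulate, choose a prime $p_j\in(2^{j-1}q,2^jq]$ for each $j\in[J]$. Then
\begin{equation}\label{eq:primes}
\text{no integer in $[n]$ is divisible by two of }p_1,\dots,p_J.
\end{equation}
Let $\mX=\Sigma^n$. We view a symbol $x\in\mX$ as a binary matrix with $12g$ rows and $n$ columns.

\begin{definition}\label{def:AB}
Distinct symbols $x,\tilde x$ are \emph{$j$-connected} if $\alpha_j(x)=\alpha_j(\tilde x)$ and the weight of every row of $x+\tilde x$ is divisible by $p_j$. They are connected in $A$ if they are $j$-connected for some $j$. They are connected in $B$ if, for this $j$, also $\beta_j(x)\ne\beta_j(\tilde x)$.
\end{definition}

The index $j$ is unique by \eqref{eq:primes}. The following example shows what the primes accomplish.

\begin{example}
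Suppose that a symbol has only two rows $a,a'$, and that the decoders are $a\to a'$ and $a'\to a$. For $k=2$, with subscripts denoting time, the message $(a'_1+a_2,\ a'_2+a_1)$ serves either decoder. It does not serve a decoder that acts as the first at time $1$ and as the second at time $2$, since adding a vector $d\ne0$ to both $a'_1$ and $a_2$ goes unnoticed. Under Definition~\ref{def:AB}, this confusion would require $|d|$ to be divisible by $p_1$ at time $1$ and by $p_2$ at time $2$. It is therefore excluded.
\end{example}

\subsection{Proof of Theorem~\ref{thm:main}}

The first lemma shows that the divisibility conditions barely weaken any individual decoder.

\begin{lemma}\label{lem:converse}
If $M$ does not halt, then for every $k$, every coloring $\theta$ of $G^k(A,B)$ and uniform $\bX\in\mX^k$, we have $H(\theta(\bX))\ge(1/2+c_0)mk$.
\end{lemma}
\begin{IEEEproof}
Fix $j$, a value of $\theta(\bx)$ and a value of $\alpha_j(\bx)$. Among the sequences with these two values, select one for each value of $\beta_j(\bx)$ that occurs. Consider the matrix over $\F_{p_j}$ with entries
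\[
C(\bx,\tilde\bx)=\prod_{i=1}^k\prod_{r=1}^{12g}\Big(1-|x_{i,r}+\tilde x_{i,r}|^{\,p_j-1}\Big),
\]
where $x_{i,r}$ is row $r$ of $x_i$. Its diagonal entries are $1$. Suppose that $C(\bx,\tilde\bx)\ne0$ for two distinct selected sequences. By Fermat's little theorem, they are equal or $j$-connected at every time. Their $\beta_j$ values differ at some time, so they are connected in $G^k(A,B)$. This is impossible because they have the same color. Thus the selected sequences index an identity submatrix of $C$.

For fixed $\tilde x_{i,r}$, the Hamming distance is an affine function of the $n$ bits of $x_{i,r}$. Each factor is therefore a polynomial of degree less than $p_j$ in these bits, and as a matrix it has rank at most $(n+1)^{p_j}$. Since $C$ is the Kronecker product of the factors, $\rank C\le(n+1)^{12gkp_j}$. By \eqref{eq:n},
\[
H\big(\beta_j(\bX)\mid\alpha_j(\bX),\theta(\bX)\big)\le12gkp_j\log(n+1)\le\varepsilon nk.
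\]
Lemma~\ref{lem:many} with $K=nk$ gives $H(\theta(\bX))>(6+\varepsilon)gnk=(1/2+c_0)mk$.
\end{IEEEproof}

Now suppose that $M$ halts. Take $K$ and $\Pi$ from Lemma~\ref{lem:many}, and set $k=K$. For $\bx\in\mX^k$ and $l\in[n]$, the $l$th columns of $x_1,\dots,x_k$ form a word in $\Sigma^k$. Let $\Phi(\bx)$ list the syndromes of these $n$ words. It has $mk/2$ bits.

We need a local description of $\Phi$. For each gate $\gamma$ and position $(i,\iota)\in[k]\times\{0,1\}$, the symbol $x_i$ has three input rows $a,b,c$ and three output rows $a',b',c'$. A \emph{wire} joins the input rows at $(i,\iota)$ to the output rows of the same gate at the image of $(i,\iota)$ under $\Pi_\gamma$. There are $2gk$ wires, and at most $4g$ of them touch any one time. The \emph{check} of a wire is the following function of its six rows:
\begin{equation}\label{eq:check}
\big(a'+a,\ \ b'+b,\ \ c'+c+(a'+a)\circ b\big).
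\end{equation}
By \eqref{eq:syn}, $\Phi(\bx)$ is the list of all checks.

\begin{lemma}\label{lem:ach}
If $M$ halts, then $\Phi$ is a coloring of $G^k(A,B)$.
\end{lemma}
\begin{IEEEproof}
Suppose that $\Phi(\bx)=\Phi(\tilde\bx)$ and that $x_i,\tilde x_i$ are equal or connected in $A$ for every $i$. Say that time $i$ has \emph{type $j$} if $x_i,\tilde x_i$ are $j$-connected.

Consider a wire, and write $d_a,\dots,d_{c'}$ for its six rows in $\bx+\tilde\bx$. By \eqref{eq:check}, we have $d_{a'}=d_a$ and $d_{b'}=d_b$, and if $d_b=0$ then also $d_{c'}=d_c$. So either all six differences vanish, or the same nonzero difference occurs at both ends. In the second case, the two ends have the same type by \eqref{eq:primes}.

Fix $j$. Let $\bx^*$ agree with $\tilde\bx$ at the times of type $j$ and with $\bx$ at all other times. By the preceding paragraph, the six rows of any wire in $\bx^*$ either all agree with $\bx$ or all agree with $\tilde\bx$. Hence $\Phi(\bx^*)=\Phi(\bx)$. Also $\alpha_j(\bx^*)=\alpha_j(\bx)$. Lemma~\ref{lem:many}, applied to each column, gives $\beta_j(\bx^*)=\beta_j(\bx)$. Thus $\beta_j(x_i)=\beta_j(\tilde x_i)$ at every time of type $j$. Since $j$ was arbitrary, $x_i$ and $\tilde x_i$ are never connected in $B$.
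\end{IEEEproof}

It remains to realize $(A,B)$ by a model. Let $X$ be uniform on $\mX$. Let $\mY$ consist of the one-element subsets of $\mX$ and the edges of $A$. Given $X$, let $Y$ be uniform among the members of $\mY$ that contain $X$. Set $f(x,y)=1$ if $y$ is an edge of $B$ and $x$ is its lexicographically larger endpoint, and $f(x,y)=0$ otherwise.

This model has graph pair $(A,B)$. It is computed from $M$ and $m_0$ alone, since $K$ and $\Pi$ enter only the code. Proposition~\ref{prop:color} and Lemmas~\ref{lem:converse} and~\ref{lem:ach} complete the proof of Theorem~\ref{thm:main}.

\section{Interactive Coding and Comparison with Other Settings}\label{sec:inter}

\subsection{Interactive Coding}

Now let the two terminals exchange bits in any number of rounds. The bits sent so far determine who speaks next and whether the exchange has ended. At the end, the terminal holding $\bY$ must know all $k$ function values with probability one. Let $\mR_{\rm int}$ be the infimum, over all $k$ and all such protocols, of the expected total number of bits divided by $k$. We use a different source on the same graph pair.

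\begin{theorem}\label{thm:inter}
There is an algorithm that maps $M$ and $m_0$ to a model in which $X$ is uniform on $\{0,1\}^m$ with $m\ge m_0$, $Y\in\{0,1\}^m$, and $f$ is Boolean, such that
\begin{align*}
\mR_{\rm int}&\le(1/2+c_0/3)\,m&&\text{if $M$ halts},\\
\mR_{\rm int}&\ge(1/2+2c_0/3)\,m&&\text{if $M$ does not halt}.
\end{align*}
\end{theorem}

\begin{IEEEproof}
Construct $(A,B)$ as above, with $n\ge9/c_0$. Independently of $X$, declare a time \emph{noisy} with probability $1/n$. At a noisy time, $Y$ is uniform on the set consisting of $X$ and its neighbors in $A$. At any other time, $Y=X$. Let $f(x,y)=1$ exactly when $x,y$ are connected in $B$.

Suppose that $M$ does not halt, and consider any zero-error protocol. Condition on the set $S$ of noisy times and on both inputs at those times. The remaining inputs are equal and uniform, and the transcript is a function of their common value $\bx$.

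We claim that this function is a coloring of $G^{k-|S|}(A,B)$. Suppose that connected sequences $\bx,\tilde\bx$ give the same transcript. Then the input pair $(\bx,\tilde\bx)$, with the times in $S$ unchanged, also gives that transcript. This pair has positive probability. Its output is the same as for $(\tilde\bx,\tilde\bx)$ and so is zero outside $S$, which is wrong at a time connected in $B$. This proves the claim. Transcripts form a prefix-free set, so Lemma~\ref{lem:converse} gives
\[
\mR_{\rm int}\ge(1-1/n)(1/2+c_0)m\ge(1/2+2c_0/3)m.
\]

Suppose that $M$ halts, and take $k$ and $\Phi$ from Lemma~\ref{lem:ach}. The decoder keeps a working sequence $\by^*$, initially $\by$. A wire is \emph{violated} if its checks in $\bx$ and $\by^*$ differ. The protocol is as follows.
\begin{enumerate}
\item The encoder sends $\Phi(\bx)$. The decoder reports the status of every wire, using $2gk$ bits.
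\item While some wire is violated, the encoder sends $x_i$ at the one or two times touched by the first such wire. The decoder sets $y_i^*=x_i$ at these times and reports the new status of the at most $8g$ wires that touch them.
\end{enumerate}
Each pass through step 2) corrects at least one time at which $\by^*$ differs from $\bx$. The expected number of passes is therefore at most $k/n$. At the end $\Phi(\by^*)=\Phi(\bx)$, and $y_i^*$ is still equal to $x_i$ or connected to it in $A$ for every $i$. By Lemma~\ref{lem:ach}, $f(x_i,y_i)=0$ at every time that was not overwritten. At the other times the decoder knows $x_i$. Hence
\[
\mR_{\rm int}\le\frac m2+2g+\frac{2m+8g}{n}\le\frac m2+34g\le\Big(\frac12+\frac3n\Big)m\le\Big(\frac12+\frac{c_0}3\Big)m.
\]
\end{IEEEproof}

\subsection{Comparison with Fixed-Length, Vanishing-Error and Network Coding}

The rate $\overline{\mR}$ depends only on $f$ and the support of $P_{XY}$. It is the amortized one-way deterministic communication complexity of the partial function obtained by restricting $f$ to that support. Theorem~\ref{thm:main} shows that no algorithm always returns a number between this complexity and $1+c_0$ times it.

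With vanishing error, every model in Theorem~\ref{thm:main} has rate at most $H(X|Y)\le1$, and that rate is given by the formula of~\cite{OR}. The uncomputability is thus caused by the zero-error requirement.

Finally, consider a network with two source nodes joined directly to the sink, the one holding $X$ by one edge and the one holding $Y$ by $\lceil\log|\mY|\rceil$ parallel edges. Its computing capacity in the sense of~\cite{GYZ} lies between $\mR$ and $\max\{\mR,1\}$, so Theorem~\ref{thm:main} applies to it. Our sources do not satisfy the full-support assumption of~\cite{GYZ}, under which $\mR$ has a single-letter formula~\cite{CLR}. Without that assumption, no computable bound is always tight, even when there are no intermediate nodes.

\section{Discussion}\label{sec:disc}

We have shown that the zero-error rate of computing a Boolean function with side information has no computable characterization, whether coding is fixed-length, uniquely decodable or interactive. The error that no algorithm can avoid is a constant fraction of the source length. The constant supplied by the proof is very small, and its best value is unknown.

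The theorems rule out one algorithm for all models. They do not exhibit a single model whose rate is a noncomputable number. Theorem~\ref{thm:inter} concerns protocols that are correct on the support of the source, and it does not cover protocols required to be correct on all inputs.

The proof also does not settle the case $f(x,y)=x$, which corresponds to $A=B$ and leads to complementary graph entropy and Shannon capacity. The coloring in Lemma~\ref{lem:ach} saves bits by leaving together sequences that differ only along edges of $A\setminus B$, and in that case there are no such edges.

\appendices

\section{Proof of Lemma~\ref{lem:tests}}\label{app:tests}

Take the game of Theorem~\ref{thm:BCV}. All constants implied by $O(\cdot)$ are absolute.

\emph{Step 1: Matrix equations.}
Let $\mF_e$ be the vector space of functions $\Omega_e\to\F_2$ that are affine on each cell. Draw $e=(u,v)$ from the game. Then draw, independently and uniformly, two functions $\varphi,\psi\in\mF_e$, a function $\kappa\in\mF_e$ that is constant on each cell, a linear function $\chi$ of the first answer, and a linear function $\chi'$ of the second.

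Our unknowns are real signed permutation matrices $F_e(\varphi)$, $F'_e(\varphi)$, $V_u(\chi)$, $R_e(\kappa)$ and $T_e(\kappa,\psi)$ of a common order $K$. Each outcome of the draw gives seven equations:
\begin{gather}
F'_e(\varphi)=F_e(\varphi),\qquad F'_e(\varphi+1)=-F_e(\varphi),\label{eq:A1}\\
F'_e(\varphi+z)=S\,F_e(\varphi),\label{eq:A2}\\
(T_e(\kappa,\psi)-I)(R_e(\kappa)-I)=0,\label{eq:A3}
\end{gather}
where \eqref{eq:A2} is imposed for the four pairs
\[
(S,z)=(V_u(\chi),\chi),\ \ (V_v(\chi'),\chi'),\ \ (R_e(\kappa),\kappa),\ \ (T_e(\kappa,\psi),(1+\kappa)\psi).
\]
The \emph{error} of an assignment is the expected sum, over the seven equations, of the squared norm of the difference between the two sides.

Suppose that $M$ halts. In the strategy of Theorem~\ref{thm:BCV}, the projection $P^u_\xi P^v_\zeta$ vanishes for $(\xi,\zeta)\notin\Omega_e$. Put
\[
F_e(\varphi)=F'_e(\varphi)=\sum_{(\xi,\zeta)\in\Omega_e}(-1)^{\varphi(\xi,\zeta)}P^u_\xi P^v_\zeta,\qquad V_u(\chi)=\sum_\xi(-1)^{\chi(\xi)}P^u_\xi,
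\]
and let $R_e(\kappa)=F_e(\kappa)$ and $T_e(\kappa,\psi)=F_e((1+\kappa)\psi)$. All the equations hold. The projection corresponding to a cell is diagonal and commutes with the observables of $u$ and $v$. On its range, $F_e(\varphi)$ is a product of observables up to sign. Hence all these matrices are signed permutation matrices, and every $R_e(\kappa)$ is diagonal.

\emph{Step 2: If $M$ does not halt, the error is at least a positive absolute constant.}
Take an assignment with error $\omega\le1$. Expand $F_e(\varphi)=\sum_\lambda(-1)^{\lambda(\varphi)}\widehat F_\lambda$, where $\lambda$ ranges over the linear functionals on $\mF_e$. Parseval's identity gives $\sum_\lambda\widehat F_\lambda\widehat F_\lambda^*=I$. Consequently,
\begin{equation}\label{eq:pars}
\sum_\lambda\|Q\widehat F_\lambda\|^2=\|Q\|^2\quad\text{for every matrix }Q.
\end{equation}
Since $\varphi+z$ is uniform, the first equation of \eqref{eq:A1} lets us replace $F'_e$ by $F_e$ at a cost of $O(\omega)$. Parseval's identity in $\varphi$ then gives
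\begin{equation}\label{eq:eig}
\E\sum_\lambda\big\|\big(S-(-1)^{\lambda(z)}I\big)\widehat F_\lambda\big\|^2=O(\omega)
\end{equation}
for each of the four pairs, and also for $(S,z)=(-I,1)$.

Give $\lambda$ the weight $\|\widehat F_\lambda\|^2$; these weights sum to $1$. The pair $(-I,1)$ shows that the functionals with $\lambda(1)=0$ have expected weight $O(\omega)$. Next write $r=(-1)^{\lambda(\kappa)}$ and $t=(-1)^{\lambda((1+\kappa)\psi)}$. We have
\[
(r-1)(t-1)I=(T-I)(R-I)-(T-I)(R-rI)-(r-1)(T-tI).
\]
Multiply on the right by $\widehat F_\lambda$ and use \eqref{eq:A3}--\eqref{eq:eig}. It follows that the functionals with $r=t=-1$ have expected weight $O(\omega)$.

The space $\mF_e$ is a direct sum over the cells. If $\lambda(1)=1$, then $\lambda$ takes the value $1$ on the indicator of some cell $C$. Suppose that $\lambda$ is also nonzero on the summand of another cell $C'$. With probability $1/4$, the function $\kappa$ vanishes on $C'$ and has $\lambda(\kappa)=1$. Given such a $\kappa$, we have $t=-1$ with probability $1/2$. So $r=t=-1$ with probability at least $1/8$. If instead $\lambda$ vanishes on all other summands, it is evaluation at a point of the affine space $C$. We conclude that the evaluations at points of $\Omega_e$ have expected weight $1-O(\omega)$.

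For each $\lambda$, define answers $\xi_\lambda,\zeta_\lambda$ by $\chi(\xi_\lambda)=\lambda(\chi)$ and $\chi'(\zeta_\lambda)=\lambda(\chi')$ for all $\chi,\chi'$. If $\lambda$ is an evaluation, then $(\xi_\lambda,\zeta_\lambda)\in\Omega_e$. Put
\[
\widehat V_\xi=\E_\chi(-1)^{\chi(\xi)}V_u(\chi),\qquad M^u_\xi=\widehat V_\xi^*\widehat V_\xi,\qquad N^e_\xi=\sum_{\lambda:\,\xi_\lambda=\xi}\widehat F_\lambda\widehat F_\lambda^*.
\]
Both $M^u$ and $N^e$ are measurements. By \eqref{eq:eig} and convexity, $\E\sum_\lambda\|(\widehat V_{\xi_\lambda}-I)\widehat F_\lambda\|^2=O(\omega)$. Hence
\[
\E\sum_\xi\tau(M^u_\xi N^e_\xi)=\E\sum_\lambda\|\widehat V_{\xi_\lambda}\widehat F_\lambda\|^2\ge1-O(\omega^{1/2}).
\]
Since $\sum_\xi\|N^e_\xi\|^2\le1$, the Cauchy--Schwarz inequality gives $\E\sum_\xi\|M^u_\xi\|^2\ge1-O(\omega^{1/2})$. Apply Lemma~\ref{lem:orth} to each $M^u$ to obtain a projective measurement $P^u$ that depends only on $u$. By Cauchy--Schwarz again,
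\[
\E\sum_\lambda\|(I-P^u_{\xi_\lambda})\widehat F_\lambda\|^2=1-\E\sum_\xi\tau(P^u_\xi N^e_\xi)=O(\omega^{1/4}).
\]
The same bound holds for $P^v_{\zeta_\lambda}$. By \eqref{eq:pars} and the triangle inequality, the value of this strategy is
\[
\E\sum_{(\xi,\zeta)\in\Omega_e}\|P^v_\zeta P^u_\xi\|^2\ge\E\sum_{\lambda\text{ an evaluation}}\|P^v_{\zeta_\lambda}P^u_{\xi_\lambda}\widehat F_\lambda\|^2\ge1-O(\omega^{1/8}).
\]
The value is at most $1/2$, so $\omega$ is bounded below by a positive absolute constant.

\emph{Step 3: The linear tests.}
Clear denominators so that the draw in Step 1 is uniform on a list of outcomes. The seven equations of an outcome contain $18$ occurrences of unknowns. Give each unknown as many gates as it has occurrences in the whole list. Thus $g$ is $18$ times the length of the list.

A signed permutation matrix that sends the $i$th unit vector to $(-1)^s$ times the $i'$th corresponds to the permutation $(i,\iota)\mapsto(i',\iota+s)$ of $[K]\times\{0,1\}$. This correspondence preserves products. Its image consists of the permutations that map each pair $\{i\}\times\{0,1\}$ onto a pair.

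Write $a_\gamma=(a^0_\gamma,a^1_\gamma)$. We describe a test by its hypotheses $\alpha=0$ and its conclusions $\beta=0$. The \emph{pair test} assumes $a^0_\gamma=a^1_\gamma$ for all $\gamma$ and concludes $a'^{\,0}_\gamma=a'^{\,1}_\gamma$ for all $\gamma$.

A \emph{placement} is a choice, for each unknown, of a bijection between its gates and its occurrences. Each placement gives one test, which combines the following clauses over all equations in the list. We name each gate by the occurrence at which it is placed.
\begin{itemize}
\item For \eqref{eq:A1}, assume $a_{F'}=a_F$. Conclude $a'_{F'}=a'_F$ for the first equation, and $a'_{F'}=(a'^{\,1}_F,a'^{\,0}_F)$ for the second.
\item For \eqref{eq:A2}, assume $a_{F'}=a_F$ and $a_S=a'_F$. Conclude $a'_{F'}=a'_S$.
\item For \eqref{eq:A3}, assume $a^1_R=a^1_T=0$ and $a^0_T=a'^{\,1}_R$. Conclude $a'^{\,0}_R+a'^{\,1}_R=a^0_R$ and $a'_T=a_T$.
\end{itemize}
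Our list consists of all placement tests and equally many copies of the pair test.

On $\Lambda_\Pi$, the hypotheses of a clause leave one free vector, $a_F$ or $a^0_R$. Its conclusion is given by a binary matrix applied to that vector, with at most four ones in each row and column. Different clauses use different gates, so the defect of a placement is the sum of the ranks of these \emph{clause matrices}.

Suppose that all gates correspond to signed permutations, and let $\mathbf e_i$ be the $i$th real unit vector. For \eqref{eq:A1} and \eqref{eq:A2}, column $(i,0)$ of the clause matrix vanishes exactly when the equation holds on $\mathbf e_i$. For \eqref{eq:A3}, column $i$ vanishes exactly when either $R\mathbf e_i=\mathbf e_i$, or $R\mathbf e_i=-\mathbf e_i$ and $T\mathbf e_i=\mathbf e_i$. This implies \eqref{eq:A3} on $\mathbf e_i$, and is equivalent to it when $R$ is diagonal. If $M$ halts, the solution in Step 1 therefore makes all defects zero.

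\emph{Step 4: A small average defect gives a small error.}
A binary matrix of rank $d$ with at most $s$ ones in each row and column has at most $s^2d$ nonzero columns. Indeed, a basis chosen from its columns is supported on at most $sd$ rows, and these rows contain all its ones.

Suppose that the average defect at $\Pi$ is less than $\delta gK$. For one gate, the conclusion of the pair test is given by a matrix with at most two ones in each row and column. Its $i$th column vanishes exactly when $\{i\}\times\{0,1\}$ is mapped onto a pair. By changing $O(\delta gK)$ columns of the $\Pi_\gamma$ in total, we can therefore make every gate correspond to a signed permutation. The old and new spaces $\Lambda_\Pi$ share a subspace of codimension $O(\delta gK)$, so the average defect of a placement is still $O(\delta gK)$.

The unknowns within one equation are distinct. Under a uniform placement, the gates in that equation are thus independent and uniform among the gates of their unknowns. They have the same distribution if we choose one random gate for each unknown and use it at all occurrences. Hence some assignment of signed permutation matrices to the unknowns has clause matrices of total rank $O(\delta gK)$.

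These matrices have $O(\delta gK)$ nonzero columns in total. In each real equation, the difference between the two sides has operator norm at most $4$. The assignment therefore has error $O(\delta)$. If $M$ does not halt and $\delta$ is a sufficiently small absolute constant, this contradicts Step 2.

\section{Proof of Lemma~\ref{lem:rigid}}\label{app:rigid}

We may assume $\eta\le1$. The binary entropy function $h$ satisfies $h(p)\le2\sqrt p$, so for any random vector $V\in\F_2^N$,
\begin{equation}\label{eq:sparse}
\E|V|\le\rho N\quad\text{implies}\quad H(V)\le2\sqrt\rho\,N.
\end{equation}
We also use Pinsker's inequality in the form $(2p-1)^2\le2(1-h(p))$. The $i$th coordinate of a vector $a$ is written $a(i)$.

\emph{Step 1: Two correlated copies.}
We start with a sequential coupling, as in Marton~\cite{Mar}. Let $p_i$ be the conditional probability that $a(i)=1$, given $U$ and the earlier coordinates of $a$. Obtain $V(i)$ from $a(i)$ by changing the more likely value with just the probability needed to make $V(i)$ conditionally fair. Then $V$ is uniform and independent of $U$. By Pinsker's inequality, concavity and the chain rule,
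\begin{equation}\label{eq:couple}
\E|a+V|=\sum_i\E|p_i-1/2|\le\sqrt\eta\,N.
\end{equation}

Independently of $U$, draw a uniform vector $V_1$, and obtain $V_2$ from it by flipping each coordinate independently with probability $1/4$. Given $(U,V_1,V_2)$, draw $(a_1,a'_1)$ and $(a_2,a'_2)$ independently, where $(a_\nu,a'_\nu)$ has the conditional law of $(a,a')$ given $U$ and $V=V_\nu$. Each tuple $(U,V_\nu,a_\nu,a'_\nu)$ has the law of $(U,V,a,a')$.

Let $T=(V_\nu,a_\nu,a'_\nu)_{\nu=1,2}$. By \eqref{eq:five}, \eqref{eq:sparse} and \eqref{eq:couple}, we have $H(T|W,V_1,V_2)\le2(2\eta^{1/4}+\eta)N$. Since $(V_1,V_2)$ is independent of $U$, it follows that
\[
\D(b',c'|W,T)\le7\eta^{1/4}N.
\]

\emph{Step 2: The outputs stay close.}
Put $d_\nu=c+a_\nu\circ b$ and $d'_\nu=c'+a'_\nu\circ b'$. Given $T$, the pair $(d_1,d_2)$ is a linear function of $(b,c)$ of rank $N+|a_1+a_2|$, and the same holds with primes. Also $H(d'_\nu|d_\nu,W,T)\le\eta N$ by \eqref{eq:five}. Hence \eqref{eq:rank} gives
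\begin{align*}
N+\E|a'_1+a'_2|-7\eta^{1/4}N&\le H(d'_1,d'_2|W,T)\\
&\le H(d_1,d_2|W,T)+2\eta N\\
&\le N+\E|a_1+a_2|+2\eta N.
\end{align*}
By \eqref{eq:couple}, $\E|a_1+a_2|\le(1/4+2\sqrt\eta)N$. Therefore
\begin{equation}\label{eq:close}
\E|a'_1+a'_2|\le(1/4+11\eta^{1/4})N.
\end{equation}

\emph{Step 3: Most output bits follow one input bit.}
For each value of $U$ and each $l\in[N]$, define
\[
F(v)=\E\big[(-1)^{a'(l)}\mid U,\,V=v\big]\in[-1,1].
\]
Let $\widehat F(S)$, $S\subseteq[N]$, be its Fourier coefficients. Put $w_0=\widehat F(\emptyset)^2$, $w_1=\sum_i\widehat F(\{i\})^2$ and $\mu=\max_i|\widehat F(\{i\})|$. Expectations of these quantities are over $U$ and a uniform $l$. Pinsker's inequality and $\D(a'|U)\le\eta N$ give $\E w_0\le2\eta$. Conditional independence of the two copies and \eqref{eq:close} give
\[
\frac12-22\eta^{1/4}\le\E\,F(V_1)F(V_2)=\E\sum_S2^{-|S|}\widehat F(S)^2\le\E\Big[w_0+\frac{1+w_1}4\Big].
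\]
Thus $\E(1-w_1)\le96\eta^{1/4}$.

We next prove a weak form of the Friedgut--Kalai--Naor theorem~\cite{FKN}:
\begin{equation}\label{eq:fkn}
1-\mu\le16\sqrt{1-w_1}.
\end{equation}
Fix $F$ and let $\ell$ be its degree-one part. In this paragraph, expectations are over a uniform point of the cube. Since $\E|\ell|\ge\E F\ell=w_1=\E\ell^2$, we have $\E(|\ell|-1)^2\le1-w_1$. Expanding the sixth power gives $\E\ell^6\le15$, so $\E(|\ell|+1)^6\le3^6$. By Cauchy--Schwarz,
\[
2\Big(w_1^2-\sum_i\widehat F(\{i\})^4\Big)=\operatorname{Var}(\ell^2)\le\E(\ell^2-1)^2\le\E\Big[\big||\ell|-1\big|\,(|\ell|+1)^3\Big]\le27\sqrt{1-w_1}.
\]
As $\mu\ge\sum_i\widehat F(\{i\})^4$ and $w_1^2\ge1-2\sqrt{1-w_1}$, this proves \eqref{eq:fkn}. Averaging over $U$ and $l$ now gives $\E(1-\mu)\le160\eta^{1/8}$.

\emph{Step 4: The permutation.}
We have $\widehat F(\{i\})=\E[(-1)^{a'(l)+V(i)}|U]$. For each $l$, choose an index $i$ attaining $\mu$ and record the sign of its coefficient. This gives a matrix $L$ with a single $1$ in each row and a vector $t$, both determined by $U$, such that
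\[
\E|a'+LV+t|\le80\eta^{1/8}N.
\]
By \eqref{eq:rank} and \eqref{eq:sparse},
\[
(1-\eta)N\le H(a'|U)\le\E\rank L+18\eta^{1/16}N.
\]
Changing $N-\rank L$ rows turns $L$ into a permutation matrix $\Pi$, and the expected number of changed rows is at most $19\eta^{1/16}N$. With \eqref{eq:couple}, we obtain $\E|a'+\Pi a+t|\le100\eta^{1/16}N$. The lemma follows from \eqref{eq:sparse}.

\end{document}
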